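\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Oo}{\mathcal O_o}
\DeclareMathOperator*{\olim}{o-lim}

\title[Order continuous orthogonally additive operators]{Order continuous orthogonally additive operators are order bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every order continuous orthogonally additive operator on an Archimedean Riesz space is a valuation, and deduce that it is order bounded. The proof needs neither band projections nor the axiom of choice, so it settles two problems of Uyar. We also show that, when the range is Dedekind complete, these operators form a Riesz space, and we compute its lattice operations.
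\end{abstract}

\maketitle

\section{Introduction}

A mapping $T:E\longrightarrow F$ between Riesz spaces is an \emph{orthogonally additive operator} if
$$
T(x+y)=Tx+Ty
$$
whenever $x$ and $y$ are disjoint. Linear operators, superposition operators and Uryson integral operators are the basic examples. The order theory of these mappings goes back to Maz\'on and Segura de Le\'on \cite{MS}, who studied the space $\mathcal U(E,F)$ of those which are \emph{order bounded}, that is, which take order bounded sets to order bounded sets. The order continuous ones have been investigated in \cite{FKPP, MP, U}; see also \cite{Ko} for related non-additive operators on $C(K)$.

Abramovich and Sirotkin \cite[Theorem 2.1]{AS} showed that an order continuous \emph{linear} operator between Archimedean Riesz spaces is automatically order bounded. Recently, Uyar \cite[Theorem 3.9]{U} obtained the same conclusion for orthogonally additive operators, provided that the domain has a \emph{cofinal family of projection bands}, meaning that every nonzero band contains a nonzero projection band. This hypothesis already fails for $C[0,1]$, and the proof uses the Hausdorff maximal principle. Open Problem 3.10 in \cite{U} asks whether the theorem holds for all Archimedean Riesz spaces, and Open Problem 3.11 asks whether it can be proved in ZF. The latter was known for atomic domains \cite{U}.

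We answer both questions in the affirmative. The link between continuity and boundedness is a stronger form of additivity. A mapping $V:E\longrightarrow F$ is a \emph{valuation} if, for all $x,y\in E$,
$$
V(x\vee y)+V(x\wedge y)=Vx+Vy.
$$

\begin{theorem}\label{t:main}
Let $E$ be an Archimedean Riesz space and let $F$ be any Riesz space. Every order continuous orthogonally additive operator $T:E\longrightarrow F$ is a valuation, and is order bounded. This is a theorem of {\rm ZF}.
\end{theorem}

Tradacete and Villanueva proved that norm continuous real valuations on a Banach lattice are bounded on order intervals \cite[Proposition 3.2]{TV2}. They also observed that orthogonally additive functionals are valuations when the domain is $\sigma$-Dedekind complete, but need not be on $C(K)$, even if they are norm continuous \cite[Propositions 5.1 and 5.2]{TV2}. In Section \ref{s:val} we see that \emph{order} continuity removes this obstruction, because it allows us to replace band projections by truncations. In Section \ref{s:bdd} we deduce order boundedness by slicing an order interval into layers, as in \cite[Lemma 3.1]{TV1}.

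In Section \ref{s:lattice} we turn to the lattice structure. If $F$ is Dedekind complete, then $\mathcal U(E,F)$ is a Riesz space for the pointwise order, and
\begin{equation}\label{e:MS}
T^+x=\sup\{Ty:\ y\perp x-y\}
\end{equation}
by \cite[Theorem 3.2]{MS}. Mykhaylyuk and Popov asked whether the modulus of an order continuous orthogonally additive operator can fail to be order continuous when $E$ has the principal projection property \cite[Problem 4]{MP}. It cannot, by \cite[Theorem 6.1]{MP} and \cite[Corollary 3.2]{U}. For $E=C[0,1]$, however, it can \cite[Theorem 7.1]{MP}. We show that the space $\Oo(E,F)$ of order continuous orthogonally additive operators is nevertheless always a Riesz space in its own right.

\begin{theorem}\label{t:lattice}
Let $E$ be Archimedean and let $F$ be Dedekind complete. Then $\Oo(E,F)$ is a Riesz space for the pointwise order. The supremum of $T$ and $0$ in this space is given by
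$$
T^\sharp x=\sup_I\ \olim_{u\in I_+}\ T\big((x\wedge u)\vee(-u)\big),
$$
where $I$ runs over the ideals of $E$. If $E$ has a cofinal family of projection bands, then $T^\sharp=T^+$.
\end{theorem}

In particular, every order continuous orthogonally additive operator with values in a Dedekind complete space is the difference of two positive ones, both order continuous. The last assertion of the theorem extends \cite[Corollary 3.2]{U} beyond the principal projection property.

Section \ref{s:ex} contains examples. Theorem \ref{t:main} fails for non-Archimedean domains, and it fails if nets are replaced by sequences. Moreover, in contrast with the linear case, our operators need not extend continuously to the Dedekind completion of $E$, so the results do not reduce to the known ones by extension.

\section{Preliminaries and notation}\label{s:pre}

Our terminology on Riesz spaces follows \cite{AB}. We write $x\perp y$ if $|x|\wedge|y|=0$, and $A^d$ for the set of elements disjoint from all members of $A$. Except in Remark \ref{r:lex}, $E$ is an Archimedean Riesz space.

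The notation $D\downarrow0$ means that $D$ is a nonempty downward directed set with infimum $0$. A net $(x_\alpha)$ \emph{order converges} to $x$ if there is $D\downarrow 0$ such that, for each $u\in D$, eventually $|x_\alpha-x|\leq u$. In any Riesz space, order limits are unique and respect sums and inequalities. The convergence is \emph{strong} if eventually $|x_\alpha-x|\leq u_\alpha$ for some net $u_\alpha\downarrow0$ with the same index set. A mapping $T$ is \emph{order continuous} if $(Tx_\alpha)$ order converges to $Tx$ whenever $(x_\alpha)$ order converges to $x$.

The following lemma shows that our results also cover the mappings which preserve strong order convergence. The device in its proof appears in \cite{AS} and \cite[Lemma 3.5]{U}.

\begin{lemma}\label{l:epsdelta}
For a mapping $T:E\longrightarrow F$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is order continuous.
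\item[(ii)] $(Tx_\alpha)$ order converges to $Tx$ whenever $(x_\alpha)$ strongly order converges to $x$.
\item[(iii)] For every $x\in E$ and every $D\downarrow0$ in $E$ there is $G\downarrow0$ in $F$ with this property: for each $g\in G$ there is $u\in D$ such that $|Ty-Tx|\leq g$ whenever $|y-x|\leq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is clear that (iii) implies (i) and that (i) implies (ii). Assume (ii), and fix $x$ and $D$. If $0\in D$, take $G=\{0\}$. Otherwise $D$ has no least element, so the set
$$
\Gamma=\{(u,y):\ u\in D,\ |y-x|\leq u\}
$$
is directed when we declare that $(u,y)\prec(u',y')$ if $u'<u$. The net $(u,y)\mapsto y$ strongly order converges to $x$, as witnessed by the net $(u,y)\mapsto u$. Let $G\downarrow0$ witness the convergence of its image to $Tx$. Given $g\in G$, there is $(u_0,y_0)\in\Gamma$ beyond which $|Ty-Tx|\leq g$, and any $u\in D$ with $u<u_0$ has the required property.
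\end{proof}

For $u\in E_+$, the \emph{truncation} of $x\in E$ at $u$ is
$$
\tau_ux=(x\wedge u)\vee(-u)=x^+\wedge u-x^-\wedge u.
$$

\begin{lemma}\label{l:trunc}
Let $x,y\in E$ and $u,v\in E_+$.
\begin{enumerate}
\item[(a)] $\tau_u$ preserves $\vee$ and $\wedge$. Also, $|\tau_ux|=|x|\wedge u$ and $|x-\tau_ux|=(|x|-u)^+$.
\item[(b)] If $u\perp v$, then $\tau_{u+v}x$ is the disjoint sum of $\tau_ux$ and $\tau_vx$.
\item[(c)] If $x\perp y$, then $\tau_u(x+y)$ is the disjoint sum of $\tau_ux$ and $\tau_uy$.
\item[(d)] If $u\perp(y-x)^+$, then $\tau_uy\leq\tau_ux$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is the distributive law. The rest of (a), as well as (b) and (c), follow by treating positive and negative parts separately, since $(a+b)\wedge c=a\wedge c+b\wedge c$ for $a,b,c\in E_+$ with $a\perp b$. For (d), Birkhoff's inequality gives
$$
\tau_uy-\tau_ux\leq\tau_u(x\vee y)-\tau_ux\leq x\vee y-x=(y-x)^+.
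$$
Hence $\tau_uy-\tau_ux\leq (y-x)^+\wedge 2u=0$.
\end{proof}

The next lemma is the standard fact that $I\oplus I^d$ is order dense. We include the proof to make it evident that no choice is involved.

\begin{lemma}\label{l:dense}
Let $I$ be an ideal of $E$ and let $x\in E$. Then
$$
|x-\tau_{u+v}x|=(|x|-u-v)^+\downarrow0
$$
as $(u,v)$ increases in $I_+\times (I^d)_+$.
\end{lemma}

\begin{proof}
The set $J=I+I^d$ is an ideal, its positive elements are the sums $u+v$ in the statement, and $J^d=\{0\}$. Let $w\geq0$ satisfy $w\leq(|x|-b)^+$ for every $b\in J_+$, and let $a\in J$ with $0\leq a\leq w$. If $na\leq|x|$, then $a\leq w\leq|x|-na$. By induction, $na\leq|x|$ for all $n$, so $a=0$. Applying this to $a=w\wedge b$, for $b\in J_+$, we get $w\in J^d=\{0\}$.
\end{proof}

\section{From orthogonal additivity to valuations}\label{s:val}

A valuation $V$ with $V0=0$ is orthogonally additive. Indeed, $Vx=V(x^+)+V(-x^-)$, and for two disjoint elements of the same sign the valuation identity is additivity. We now prove the converse for order continuous operators. The argument follows \cite[Proposition 5.1]{TV2}, with truncations in place of the two complementary band projections used there.

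Let $T:E\longrightarrow F$ be order continuous and orthogonally additive, and let $I$ be an ideal of $E$. By Lemmas \ref{l:trunc}(b) and \ref{l:dense}, for every $z\in E$,
\begin{equation}\label{e:split}
Tz=\olim_{(u,v)\in I_+\times(I^d)_+}\big(T(\tau_uz)+T(\tau_vz)\big).
\end{equation}

\begin{prop}\label{p:val}
Every order continuous orthogonally additive operator $T:E\longrightarrow F$ is a valuation.
\end{prop}

\begin{proof}
Given $x,y\in E$, put $I=\{(y-x)^+\}^d$. For $u\in I_+$, Lemma \ref{l:trunc}(d) gives $\tau_uy\leq\tau_ux$, so that
$$
\tau_u(x\vee y)=\tau_ux,\qquad \tau_u(x\wedge y)=\tau_uy.
$$
Since $(x-y)^+\in I$, every $v\in(I^d)_+$ is disjoint from $(x-y)^+$. Therefore $\tau_vx\leq\tau_vy$, and
$$
\tau_v(x\vee y)=\tau_vy,\qquad \tau_v(x\wedge y)=\tau_vx.
$$
Thus the identity
$$
T\big(\tau_w(x\vee y)\big)+T\big(\tau_w(x\wedge y)\big)=T(\tau_wx)+T(\tau_wy)
$$
holds both for $w=u$ and for $w=v$. Add these two instances, and apply \eqref{e:split} to $x\vee y$, $x\wedge y$, $x$ and $y$.
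\end{proof}

\section{Order boundedness}\label{s:bdd}

For a valuation, boundedness on an order interval can be tested near the points of a single segment. This is the order theoretic content of the bisection argument in \cite[Lemma 3.1]{TV1}.

\begin{prop}\label{p:layers}
Let $V:E\longrightarrow F$ be a valuation and let $e\in E_+$. Suppose that for every $\lambda\in[-1,1]$ there is $\delta>0$ such that $V$ maps $[(\lambda-\delta)e,(\lambda+\delta)e]$ to an order bounded set. Then $V([-e,e])$ is order bounded.
\end{prop}

\begin{proof}
Call a real interval $[\alpha,\beta]$ \emph{good} if $V([\alpha e,\beta e])$ is order bounded. Subintervals of good intervals are good. If $[\alpha,\beta]$ and $[\beta,\gamma]$ are good, then so is $[\alpha,\gamma]$. Indeed, for $x\in[\alpha e,\gamma e]$ we have
$$
Vx=V(x\wedge\beta e)+V(x\vee\beta e)-V(\beta e),
$$
with $x\wedge\beta e\in[\alpha e,\beta e]$ and $x\vee\beta e\in[\beta e,\gamma e]$.

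Let $\lambda$ be the supremum of those $\beta\in[-1,1]$ for which $[-1,\beta]$ is good; note that $\beta=-1$ is one of them. Take $\delta>0$ such that $[\lambda-\delta,\lambda+\delta]$ is good. There is $\beta\in(\lambda-\delta,\lambda]$ with $[-1,\beta]$ good, and hence $[-1,\lambda+\delta]$ is good. This forces $\lambda=1$, and shows that $[-1,1]$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:val}, $T$ is a valuation. Fix $e\in E_+$ and $\lambda\in[-1,1]$. Since $E$ is Archimedean, $D=\{e/n:n\geq1\}\downarrow0$. Lemma \ref{l:epsdelta}, applied at the point $\lambda e$, provides $g\in F_+$ and $n\geq 1$ such that
$$
|Ty-T(\lambda e)|\leq g\qquad\text{whenever}\quad |y-\lambda e|\leq e/n.
$$
By Proposition \ref{p:layers}, $T([-e,e])$ is order bounded. Every order bounded subset of $E$ lies in such an interval.

As for the last assertion, the lattice identities we have used are direct consequences of the axioms of a Riesz space. All the nets were defined explicitly, and each of the proofs above makes only finitely many selections. So no form of the axiom of choice has been used.
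\end{proof}

\section{Decomposition and lattice structure}\label{s:lattice}

In this section $F$ is Dedekind complete and $T\in\Oo(E,F)$. Theorem \ref{t:main} allows us to define, for $x\in E$ and $w\in E_+$,
$$
\omega(x,w)=\sup\{|Ty-Tx|:\ |y-x|\leq w\}\in F_+.
$$
By Lemma \ref{l:epsdelta}, $\{\omega(x,w):w\in D\}\downarrow0$ whenever $D\downarrow0$.

Although an ideal need not carry a projection, we can still restrict $T$ to it, and the restrictions are equicontinuous. The way in which the valuation identity enters the estimate below is adapted from the proof of \cite[Theorem 3.5]{TV2}.

\begin{lemma}\label{l:restrict}
For every ideal $I$ of $E$ and every $x\in E$, the limit
$$
T_Ix=\olim_{u\in I_+}T(\tau_ux)
$$
exists. Moreover, $T_I\in\Oo(E,F)$, $T=T_I+T_{I^d}$, and
\begin{equation}\label{e:equi}
|T_Iy-T_Ix|\leq2\,\omega(x^+,w)+2\,\omega(-x^-,w)\qquad\text{whenever}\quad|y-x|\leq w.
\end{equation}
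\end{lemma}

\begin{proof}
The net $(T(\tau_ux))$ lies in $T([-|x|,|x|])$, so it is order bounded. Fix $u_0\in I_+$ and $v_0\in(I^d)_+$. For $u,u'\in I$ with $u,u'\geq u_0$, Lemma \ref{l:trunc} gives
$$
|T(\tau_ux)-T(\tau_{u'}x)|=|T(\tau_{u+v_0}x)-T(\tau_{u'+v_0}x)|\leq2\,\omega\big(x,(|x|-u_0-v_0)^+\big).
$$
By Lemma \ref{l:dense}, the right hand side has infimum $0$. Hence the upper and lower limits of the net agree, and $T_Ix$ exists. The mapping $T_I$ is orthogonally additive by Lemma \ref{l:trunc}(c), and $T=T_I+T_{I^d}$ by \eqref{e:split}.

Now let $a,b,u\in E_+$ with $|a-b|\leq w$, and put $c=a\wedge b$. Since $T$ is a valuation,
\begin{align*}
T(a\wedge u)+Tc&=T\big((a\wedge u)\vee c\big)+T(c\wedge u),\\
T(b\wedge u)+Tc&=T\big((b\wedge u)\vee c\big)+T(c\wedge u).
\end{align*}
Both $(a\wedge u)\vee c$ and $(b\wedge u)\vee c$ belong to $[a\wedge b,a\vee b]\subset[b-w,b+w]$. Subtracting, we obtain
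$$
|T(a\wedge u)-T(b\wedge u)|\leq2\,\omega(b,w).
$$
The same argument for the operator $z\mapsto T(-z)$ gives
$$
|T(-(a\wedge u))-T(-(b\wedge u))|\leq2\,\omega(-b,w).
$$
Finally, $T(\tau_uz)=T(z^+\wedge u)+T(-(z^-\wedge u))$ for every $z$, and $|y-x|\leq w$ implies $|y^\pm-x^\pm|\leq w$. So \eqref{e:equi} follows on passing to the limit in $u$. In particular, $T_I$ is order continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
The supremum $T^\sharp x=\sup_IT_Ix$ exists because $T$ is bounded on $[-|x|,|x|]$. Since $T_E=T$ and $T_{\{0\}}=0$, we have $T^\sharp\geq T$ and $T^\sharp\geq0$. The bound in \eqref{e:equi} does not depend on $I$, so it also holds for $T^\sharp$, which is therefore order continuous.

We check that $T^\sharp$ is orthogonally additive. Let $x\perp y$. The inequality $T^\sharp(x+y)\leq T^\sharp x+T^\sharp y$ is immediate. For the other one, observe that $\tau_ux=\tau_{u\wedge|x|}x$, so that $T_Ix$ depends on $I$ only through the set $I\cap[0,|x|]$. Given two ideals $I$ and $J$, put
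$$
H=(I\cap E_x)+(J\cap E_y),
$$
where $E_x$ and $E_y$ are the ideals generated by $x$ and $y$. These two are disjoint, and so
$$
H\cap[0,|x|]=I\cap[0,|x|],\qquad H\cap[0,|y|]=J\cap[0,|y|].
$$
Consequently,
$$
T^\sharp(x+y)\geq T_H(x+y)=T_Hx+T_Hy=T_Ix+T_Jy,
$$
and it suffices to take suprema over $I$ and $J$.

Suppose that $S\in\Oo(E,F)$ satisfies $S\geq T$ and $S\geq0$. For every ideal $I$ we have $S_I\geq T_I$ and $S_{I^d}\geq0$, whence $S=S_I+S_{I^d}\geq T_I$. Thus $S\geq T^\sharp$. We have shown that $T^\sharp$ is the supremum of $T$ and $0$ in $\Oo(E,F)$, and hence this ordered vector space is a Riesz space.

\smallskip

Assume now that $E$ has a cofinal family of projection bands. By Theorem \ref{t:main}, both $T$ and $T^\sharp$ belong to $\mathcal U(E,F)$, so $T^+\leq T^\sharp$. It remains to see that $T_Ix\leq T^+x$ for every ideal $I$ and every $x\in E$. By orthogonal additivity, and replacing $T$ by $z\mapsto T(-z)$ if necessary, we may assume that $x\geq0$.

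Let $\mathcal P$ and $\mathcal Q$ be the sets of band projections whose ranges are contained in $I^{dd}$ and $I^d$, respectively. Both sets are upward directed and contain $0$. We claim that
$$
\{x-Px-Qx:\ P\in\mathcal P,\ Q\in\mathcal Q\}\downarrow0.
$$
Otherwise this set has a lower bound $w>0$. One of the bands $\{w\}^{dd}\cap I^{dd}$ and $\{w\}^{dd}\cap I^d$ is nonzero, so it contains the range of some nonzero $R\in\mathcal P\cup\mathcal Q$. From $w\leq x-Rx$ we get $Rw=0$. Then the range of $R$ is contained in $\{w\}^d\cap\{w\}^{dd}=\{0\}$, a contradiction.

Since $Qx\in I^d$, we have $T_I(Qx)=0$. Likewise $T_{I^d}(Px)=0$, so that $T_I(Px)=T(Px)$. The claim and the order continuity of $T_I$ now yield
$$
T_Ix=\olim_{P,Q}T_I(Px+Qx)=\olim_{P,Q}T(Px)\leq T^+x,
$$
where the inequality follows from \eqref{e:MS}, because $Px\perp x-Px$.
\end{proof}

Since $|T|=2T^+-T$, we obtain the following.

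\begin{corollary}
Let $E$ have a cofinal family of projection bands and let $F$ be Dedekind complete. The modulus in $\mathcal U(E,F)$ of every order continuous orthogonally additive operator is order continuous.
\end{corollary}

For $E=C[0,1]$, the example in \cite[Theorem 7.1]{MP} shows that $T^\sharp$ and $T^+$ can differ.

\section{Examples}\label{s:ex}

\begin{remark}\label{r:lex}
The Archimedean property cannot be dropped from Theorem \ref{t:main}, even for linear functionals. In the lexicographic plane, every set $D\downarrow0$ contains elements $(0,b)$ with $b\geq0$ arbitrarily small. Hence the functional $(a,b)\mapsto b$ is order continuous. It is unbounded on the interval between $(0,0)$ and $(1,0)$.
\end{remark}

We say that $T$ is \emph{$\sigma$-order continuous} if $(Tx_n)$ order converges to $Tx$ whenever $|x_n-x|\leq u_n$ for some sequence $u_n\downarrow0$. The next example is a modification of the functional $f\mapsto\min|f|$ from \cite[Proposition 5.2]{TV2}.

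\begin{prop}
There is an orthogonally additive functional on a Banach lattice which is norm continuous and $\sigma$-order continuous, but is neither order bounded nor a valuation.
\end{prop}

\begin{proof}
Let $E=C_b[0,\infty)/C_0[0,\infty)$, with norm $\|f\|=\limsup_{t\to\infty}|f(t)|$, and define the norm continuous function
$$
\phi(f)=\liminf_{t\to\infty}|f(t)|.
$$
Take pairwise disjoint $d_n\in E_+$ of norm one. The elements $1+d_n$ form a closed discrete subset of $E$, so there is a norm continuous $\psi:E\longrightarrow\mathbb R$ with $\psi(1+d_n)=n$. Put $Tf=\phi(f)\psi(f)$. Then $T$ is norm continuous, $T0=0$, and $T$ is unbounded on the order interval $[1,2]$. By Proposition \ref{p:layers}, it is not a valuation.

Let $f,g\in E$ be disjoint and nonzero. Then $|f(t)|\wedge|g(t)|\to0$, while neither function tends to $0$. So $|f|-|g|$ takes both signs at arbitrarily large points, and hence vanishes along a sequence $t_k\to\infty$. Both $f$ and $g$ tend to $0$ along this sequence. Therefore $\phi(f)=\phi(g)=\phi(f+g)=0$, and it follows that $T$ is orthogonally additive.

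To prove $\sigma$-order continuity, it suffices to see that $u_n\downarrow0$ implies $\|u_n\|\to0$. Suppose that $\|u_n\|>\varepsilon>0$ for all $n$, and take representatives $f_1\geq f_2\geq\dots\geq0$ of the $u_n$. Choose points $t_n\geq1$ with $t_{n+1}>t_n+1$ and $f_n(t_n)>\varepsilon$. Then choose continuous functions $0\leq g_n\leq f_n\wedge\varepsilon$, supported in $(t_n-\frac12,t_n+\frac12)$, with $g_n(t_n)=\varepsilon$. The function $g=\sum_ng_n$ has norm $\varepsilon$ in $E$, and $g\leq f_n$ on $[t_n,\infty)$ for every $n$. This contradicts $u_n\downarrow0$.
\end{proof}

By a theorem of Veksler \cite[Theorem 1.65]{AB}, a positive order continuous linear functional on $E$ has an order continuous extension to the Dedekind completion of $E$. This has no orthogonally additive counterpart.

\begin{prop}
Let $E$ be the space of simple functions in $L_\infty(0,1)$, and let $m$ be Lebesgue measure. The formula
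$$
Tx=m\{t:\ x(t)>t\}
$$
defines a positive order continuous orthogonally additive functional on $E$. It has no order continuous extension to the Dedekind completion $L_\infty(0,1)$.
\end{prop}

\begin{proof}
Since $x(t)>t$ implies $x(t)\neq0$, $T$ is orthogonally additive. Fix $x\in E$. As $x$ is simple, $d(t)=|x(t)-t|$ is positive almost everywhere. If $|y-x|\leq u$, then for every $\varepsilon>0$,
$$
|Ty-Tx|\leq m\{u\geq d\}\leq m\{d<\varepsilon\}+\frac1\varepsilon\int_0^1u\,dm.
$$
If $D\downarrow0$ in $E$, then $D\downarrow0$ in $L_1(0,1)$, because $E$ is order dense there. Hence $\inf_{u\in D}\int u\,dm=0$, and $T$ is order continuous.

The function $r(t)=t$ is a uniform limit of simple functions $r_n\leq r$, and also of simple functions $s_n$ with $s_n(t)>t$ everywhere. Both sequences order converge to $r$, but $Tr_n=0$ and $Ts_n=1$ for every $n$.
\end{proof}

\begin{thebibliography}{99}

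\bibitem{AS} Y. Abramovich and G. Sirotkin, \emph{On order convergence of nets}, Positivity \textbf{9} (2005), 287--292.

\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive Operators}, Springer, Dordrecht, 2006.

\bibitem{FKPP} O. Fotiy, I. Krasikova, M. Pliev and M. Popov, \emph{Order continuity of orthogonally additive operators}, Results Math. \textbf{77} (2022).

\bibitem{Ko} A. V. Koldunov, \emph{Order continuity of a class of non-additive operators} (in Russian), Vladikavkaz. Mat. Zh. \textbf{9} (2007), no.~3.

\bibitem{MS} J. M. Maz\'on and S. Segura de Le\'on, \emph{Order bounded orthogonally additive operators}, Rev. Roumaine Math. Pures Appl. \textbf{35} (1990), 329--353.

\bibitem{MP} V. Mykhaylyuk and M. Popov, \emph{$\varepsilon$-shading operator on Riesz spaces and order continuity of orthogonally additive operators}, Results Math. \textbf{77} (2022).

\bibitem{TV1} P. Tradacete and I. Villanueva, \emph{Radial continuous valuations on star bodies}, J. Math. Anal. Appl. \textbf{454} (2017), 995--1018.

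\bibitem{TV2} P. Tradacete and I. Villanueva, \emph{Valuations on Banach lattices}, Int. Math. Res. Not. IMRN (2020), no.~1, 287--319. (Numbering as in the 2017 arXiv version.)

\bibitem{U} A. Uyar, \emph{Order boundedness of order continuous orthogonally additive operators}, arXiv:2610.17846 (2026).

\end{thebibliography}

\end{document}
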